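# Quaternionic Kähler 4n-manifolds with at least n+1 commuting Killing fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Riemannian quaternionic Kähler $4n$-manifold has at most $n+2$ independent commuting Killing fields. We classify locally all those with at least $n+1$. There are four types, and the Gibbons–Hawking-type Ansatz of Ionaş, which was stated to be exhaustive, gives only the first. We obtain an Ansatz for the other three. We also classify the complete simply connected manifolds with a locally free action of rank $n+2$. In dimension eight, apart from quaternionic hyperbolic space, they are parametrized by measures on $S^2$.

## 1. Background and results

### Previous work

Calderbank and Pedersen [CP] found all self-dual Einstein metrics of nonzero scalar curvature with two commuting Killing fields. Ionaş [I, §4.5] extended their formula to dimension $4n$ and $n+1$ commuting Killing fields; see [dWRV, dWS] for earlier work in supergravity. His theorem also asserts that every quaternionic Kähler manifold with a locally free isometric $\mathbb R^{n+1}$-action arises locally from his Ansatz. A similar claim appears in [dWRV, §6], and [dWS, footnote 3] expects this description to cover all spaces with at least $n+1$ commuting isometries.

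This converse is false. Its proof applies [B, Prop. 2.1], a result about definite metrics, to the Swann bundle. In negative scalar curvature that bundle is indefinite, and the orbits in it can be degenerate. Two known families have such orbits: the spaces $SO_0(4,n)/SO(4)\times SO(n)$, with $n+2$ commuting Killing fields [ARV, AP], and Fowdar's metrics on bundles over hyperkähler manifolds [F]. I know of no earlier classification of the degenerate actions, nor of a general bound on their rank. This paper gives both, in Riemannian signature.

### Conventions

Throughout, $(M^{4n},g)$ is a connected Riemannian quaternionic Kähler manifold (self-dual Einstein if $n=1$), scaled to have scalar curvature $-4n(n+2)\varepsilon$ with $\varepsilon=\pm1$. The indices $(i,j,l)$ are cyclic when they occur together, and $u_1,u_2,u_3$ is the standard basis of $\mathbb R^3=\operatorname{Im}\mathbb H$. For triples of forms, $(\alpha\times\beta)_i=\alpha_j\wedge\beta_l-\alpha_l\wedge\beta_j$.

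In a local frame $\omega_i=g(I_i\cdot,\cdot)$ we have $\nabla\omega=-\theta\times\omega$ and
$$d\theta+\tfrac12\theta\times\theta=\varepsilon\omega.\tag{1}$$

A *quaternionic triple of rank $4r$* is locally a sum of $r$ triples $e^0\wedge e+\frac12e\times e$, where $e=(e^1,e^2,e^3)$, formed from $4r$ independent 1-forms. It determines its *metric*, the sum of the squares of those forms. We use the standard converse to (1) ([ABM], [I, §2.1]): if $d\theta+\frac12\theta\times\theta$ is a quaternionic triple of full rank, then its metric is quaternionic Kähler, with $\varepsilon=1$ and connection $\theta$.

Let $\mathfrak a$ be an abelian Lie algebra of Killing fields, of dimension $k$. Killing fields preserve the quaternionic structure. We normalize the moment map of [GL] by $(\mathcal L_X-\nabla_X)\omega=\mu^X\times\omega$. At each point of $M$ define a symmetric form on $\mathfrak a$ by
$$\Gamma(X,Y)=g(X,Y)-\varepsilon\,\mu^X\cdot\mu^Y .$$
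The *nullity* $\nu$ of $\mathfrak a$ is the minimum of $\dim\ker\Gamma$ over $M$. Let $M^\circ$ be the set where this minimum is attained and the action is locally free.

### The local classification

**Theorem A.** *The set $M^\circ$ is open and dense, and $k\le n+2$. In positive scalar curvature, $k\le n+1$ and $\nu=0$. If $k\ge n+1$, exactly one of the following holds.*

| Type | $k$ | $\nu$ | Local form on an open dense set |
|---|---|---|---|
| I | $n+1$ | 0 | the Ansatz of [I] |
| II | $n+1$ | 2 | Theorem B over $S_\Lambda$, with $r=0$ |
| III | $n+2$ | 3 | Theorem B over $S_Q$, with $r=0$ |
| IV | $n+1$ | 3 | Theorem B over $S_Q$, with $r=1$ |

*For each $n\ge2$ all four types occur, and there are metrics of type IV of which no open subset is isometric to a metric from the Ansatz of [I].*

To state Theorem B, let $\nu\in\{2,3\}$ and $m=k-\nu$. Put $J=\{2,3\}$ if $\nu=2$, and $J=\{1,2,3\}$ if $\nu=3$.

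A *moment frame* on a manifold $S$ consists of a rank $m$ subbundle $W\subset S\times\mathfrak a^*$ and maps $x_1,x_2,x_3:S\to\mathfrak a^*$ with the following properties.

- $\mathfrak a^*=W\oplus\langle x_j:j\in J\rangle$, and $x_1\in W$ if $\nu=2$.
- There are 1-forms $\gamma_0$ and $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ such that $\phi=Dx$ is $W$-valued, where $D\alpha=d\alpha+\gamma\times\alpha-\gamma_0\wedge\alpha$.
- Writing $\phi_i=\phi_i^af_a$ in a frame $f_1,\dots,f_m$ of $W$, the $3m$ forms $\phi^a_i$ are pointwise independent.

The forms $\gamma_0,\gamma$ are unique, because an element of $\mathbb R\oplus\mathfrak{so}(3)$ that kills a plane is zero. There are two families of examples with $\dim S=3m$.

**The spaces $S_Q$ ($\nu=3$).** Let $Q$ be a possibly degenerate quadratic form on $\mathfrak a^*$, and let $S_Q$ be the space of $Q$-positive 3-planes $P$. Take $W=P^\perp$, and let $x$ be a local orthonormal frame of $P$. Here $\gamma_0=0$.

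**The spaces $S_\Lambda$ ($\nu=2$).** The flag manifold
$$\{([z],[\xi])\in\mathbb P(\mathfrak a^*_{\mathbb C})\times\mathbb P(\mathfrak a_{\mathbb C}):\langle z,\xi\rangle=0\}$$
has the holomorphic contact form $\langle dz,\xi\rangle$. Let $\Lambda$ be a complex Legendrian submanifold on which $\langle\bar z,\xi\rangle\neq0$, and choose a local holomorphic lift $z$. Put $W=\{w\in\mathfrak a^*:\langle w,\xi\rangle=0\}$. On the total space of $W\to\Lambda$, let $x_1$ be the tautological vector and let $x_2+\mathrm ix_3=z$. The congruences
$$dz\equiv(\gamma_0-\mathrm i\gamma_1)z,\qquad dx_1\equiv\gamma_3x_2-\gamma_2x_3\pmod{W_{\mathbb C}}$$
define $\gamma_0,\gamma$. Let $S_\Lambda$ be the open set on which the $\phi_i^a$ are independent. If $\Lambda$ is the conormal lift of a hypersurface in $\mathbb P(\mathfrak a_{\mathbb C}^*)$, then $S_\Lambda$ contains the zero section: there $\phi_1=dx_1$ and $\phi_2+\mathrm i\phi_3\equiv dz$ mod $z$.

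For any moment frame, write $df_a\equiv\sum_{j\in J}p_{aj}x_j$ mod $W$. Lemma 2 gives real symmetric forms $A,B$ on $W$ such that
$$p_{a2}+\mathrm ip_{a3}=(A+\mathrm iB)_{ab}(\phi^b_2+\mathrm i\phi^b_3).\tag{2}$$
On $S_Q$ these are $A=-Q|_W$ and $B=0$. For a symmetric form $V$ on $W$, let $[V]$ be the triple $[V]_i=V_{ab}\phi_j^a\wedge\phi_l^b$.

**Theorem B.** *Let $S$ be $S_Q$ or $S_\Lambda$, and let $Y\to S$ be a submersion with fibres of dimension $4r$. Let $\sigma$ be a quaternionic triple of rank $4r$ on $Y$, nondegenerate on the fibres, with metric $h$. Suppose that 1-forms $\eta_i,\zeta_a$ and a symmetric matrix $V_{ab}$ on $Y$ satisfy*
$$D\eta=\phi^a\wedge\zeta_a+[V]+\sigma.\tag{E}$$
*Take further coordinates $t>0$, $\psi\in\mathfrak a$ and, if $\nu=2$, $s\in\mathbb R$. If $\nu=3$, set $s=0$. Put*
$$U=V+tA+sB,\qquad \alpha=\langle x,d\psi\rangle+D(su_1)+\eta,$$
$$\beta_a=\langle f_a,d\psi\rangle+\zeta_a+(tB-sA)_{ab}\phi_1^b .$$
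*Where $U>0$, the metric*
$$g=\frac{(dt-t\gamma_0)^2+\sum_i\alpha_i^2}{t^2}+\frac1t\Big(\sum_iU_{ab}\phi^a_i\phi^b_i+(U^{-1})^{ab}\beta_a\beta_b+h\Big)\tag{3}$$
*is quaternionic Kähler, with $\varepsilon=1$ and $n=m+r+1$. The translations of $\psi$ have nullity $\nu$.*

*Conversely, every $(M,g,\mathfrak a)$ of nullity at least $2$, for any $k$, has this form near each point of $M^\circ$.*

For $r=0$ we have $\sigma=0$ and $h=0$, so (E) is linear in types II and III. In type IV it is nonlinear. For $n=2$ it then reads $d\eta=\sigma$, which is locally the general hyperkähler equation in dimension four.

### Complete metrics

**Theorem C.**

1. *The complete simply connected manifolds $M^{4n}$ with a locally free isometric $\mathbb R^{n+2}$-action are exactly the manifolds $(0,\infty)\times\mathfrak a\times S_Q$ with metric (3), where:*
   - *$Q$ has exactly three positive squares;*
   - *$(\eta,\zeta,V)$ solves (E) on all of $S_Q$, with $V\ge0$;*
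   - *$\sum_i(V+A)_{ab}\phi_i^a\phi_i^b$ is a complete Riemannian metric on $S_Q$. This is automatic if $Q$ is nondegenerate.*

   *All these manifolds are diffeomorphic to $\mathbb R^{4n}$.*

2. *For $n=2$ they are $\mathbb HH^2$ and the metrics*
$$g=\frac{dt^2+\sum_i\alpha_i^2}{t^2}+\frac{V+t}{t}\,g_{H^3}+\frac{\beta^2}{t(V+t)},\qquad V(y)=\int_{S^2}\Big(\frac{1-|y|^2}{|y-q|^2}\Big)^3d\lambda(q).$$
*Here $y$ lies in the ball model of $H^3$, and $\lambda$ is any finite nonnegative measure.*

3. *If $M$ is complete and simply connected and $\nu=2$, then $\mathfrak a$ lies in an abelian algebra of Killing fields of dimension $k+1$. In particular, on such $M$ every action of type II extends to one of type III.*

## 2. Pointwise structure

We first show that $M^\circ$ is open and dense. Near a point of maximal orbit dimension, choose pointwise independent $X_b\in\mathfrak a$ spanning the orbits. Write $X\in\mathfrak a$ as $c^bX_b$ with functions $c^b$. Commutativity gives $X_ac^b=0$, and the Killing equation gives $dc^b\odot X_b^\flat=0$. Inserting $X_a$ yields $dc^b=0$. A Killing field is determined by its germ, so the $X_b$ form a basis of $\mathfrak a$. Hence the action is locally free somewhere. Einstein metrics and their Killing fields are real analytic, so the claim follows.

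Where the action is locally free, we use $\mathfrak a$-invariant frames. Then $\mu^X=\theta(X)$, and (1) gives
$$d\mu^X+\theta\times\mu^X=-\varepsilon\,\iota_X\omega,\qquad \varepsilon\,\omega(X,Y)=\mu^X\times\mu^Y.\tag{4}$$

Give $T_pM\oplus\mathbb H$ the metric $G=g-\varepsilon|\cdot|^2$, with $I_i$ acting on $\mathbb H$ as left multiplication by $u_i$. For $\hat X=(X,\mu^X)$, equation (4) gives
$$G(\hat X,\hat Y)=\Gamma(X,Y),\qquad G(I_i\hat X,\hat Y)=0.\tag{5}$$
Thus $\Gamma$-orthogonal non-null vectors span mutually orthogonal nondegenerate quaternionic lines. It follows that $\operatorname{rank}\Gamma\le n+1$. If $\varepsilon=-1$, then $\Gamma>0$.

**Lemma 1.** *Suppose the action is locally free at $p$ and $K=\ker\Gamma_p\ne0$. There is a canonical unit vector $e_0$ with the following property. Put $e_i=I_ie_0$ and $\mathcal H=(\mathbb He_0)^\perp$. Then every $X\in\mathfrak a$ decomposes at $p$ as*
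$$X=\textstyle\sum_i\mu_i^Xe_i+X',\qquad X'\in\mathcal H,$$
*where $g(X',Y')=\Gamma(X,Y)$ and $\omega(X',Y')=0$. Consequently $\mu$ is injective on $K$, and*
$$\dim K\le3,\qquad k-\dim K\le n-1.$$

*Proof.* Here $\varepsilon=1$. By (5), $L=\mathbb H\hat K$ is a nonzero null quaternionic subspace orthogonal to $\hat{\mathfrak a}$. Since $g$ is definite, $L$ projects injectively to $\mathbb H$. So $L=\mathbb H(e_0,1)$ for a unique unit vector $e_0$.

Orthogonality to $\hat X$ says that $g(X,e_0)=0$ and $g(X,e_i)=\mu_i^X$. The formulas for $X',Y'$ now follow from (5). In particular, $X'=0$ exactly when $X\in K$, so local freeness makes $\mu$ injective on $K$. An orthonormal basis of $\mathfrak a'=\{X'\}$ spans $k-\dim K$ orthogonal quaternionic lines in $\mathcal H$. ∎

Hence either $\nu=0$ and $k\le n+1$, or $1\le\nu\le3$ and $k\le n-1+\nu$. This proves the bounds in Theorem A. For $k\geq n+1$ it leaves only the four listed pairs $(k,\nu)$.

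**Type I.** The Swann bundle [Sw] is the product of $\mathbb R_{>0}$, with coordinate $\rho$, and the bundle of frames $(I_1,I_2,I_3)$. If $\Theta$ is the principal connection, its Kähler forms are $d(\rho\Theta_i)$ and its metric is $\rho(\varepsilon g-\sum\Theta_i^2)-d\rho^2/\rho$. The lifted Killing fields therefore have Gram matrix $\varepsilon\rho\,\Gamma$.

Suppose $k=n+1$ and $\Gamma$ is nondegenerate. By (5) the lifts form a quaternionic basis. So the hyperkähler moment map is a submersion whose fibres are locally the orbits. In the dual coframe the Kähler forms have the Gibbons–Hawking shape, with Higgs field the inverse Gram matrix. Their closedness is the generalized Bogomolny system [PP]. This is the input needed for the reduction in [I, §§4.2–4.5], which gives Ionaş's Ansatz on the dense set where the moment vectors are not collinear.

Conversely, the Higgs field in that Ansatz is invertible, so every action it produces has $\nu=0$.

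## 3. Moment frames

Put $R=d\gamma+\frac12\gamma\times\gamma$, so that $D^2\alpha=R\times\alpha-d\gamma_0\wedge\alpha$.

**Lemma 2.** *Every moment frame satisfies (2) for symmetric $A,B$, and*
$$R=[A]+\phi^a\wedge(B\phi_1)_a,\qquad D^2u_1=[B]-\phi^a\wedge(A\phi_1)_a.\tag{6}$$
*If $\nu=3$, then $B=0$, $d\gamma_0=0$ and $p_j=A\phi_j$ for $j=1,2,3$.*

*Proof.* Reduce $D\phi=D^2x$ modulo $W$ and compare the coefficients of $x_j$. This gives
$$D^2u_j=p_{aj}\wedge\phi^a\qquad(j\in J).\tag{7}$$
On the other hand,
$$D^2u_1=(-d\gamma_0,R_3,-R_2),\quad D^2u_2=(-R_3,-d\gamma_0,R_1),\quad D^2u_3=(R_2,-R_1,-d\gamma_0).$$
So (7) for $j=2,3$ gives two expressions for each of $d\gamma_0$ and $R_1$. Their equality says that
$$(p_{a2}+\mathrm ip_{a3})\wedge(\phi_2^a+\mathrm i\phi_3^a)=0.$$
Cartan's lemma gives (2), that is, $p_2=A\phi_2-B\phi_3$ and $p_3=B\phi_2+A\phi_3$. Substituting back into (7) gives $d\gamma_0=-[B]_1$ and (6).

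If $\nu=3$, the same argument for the indices $1,2$ gives $p_1=A'\phi_1-B'\phi_2$ and $p_2=B'\phi_1+A'\phi_2$. The two expressions for $p_2$ force $B=B'=0$ and $A'=A$. ∎

**Lemma 3.** *Locally, after rescaling and rotating $x$ by functions, every moment frame is pulled back by a submersion $\pi$ from some $S_Q$ or $S_\Lambda$. For $\nu=2$ the rotation fixes $u_1$.*

*Proof.* **The case $\nu=3$.** Rescale $x$ so that $\gamma_0=0$. Define a quadratic form at each point by
$$Q(x_i,x_j)=\delta_{ij},\qquad Q(x_i,W)=0,\qquad Q|_W=-A.$$
Then $(dQ)(x_i,x_j)=0$ and $(dQ)(x_i,f_a)=(A\phi_i)_a-p_{ai}=0$. Thus $(dQ)(x_i,w)=0$ for every constant $w\in\mathfrak a^*$.

Differentiating gives $(dQ)(f_a,w)\wedge\phi_i^a=0$. By Cartan's lemma, $(dQ)(f_a,w)$ lies in the span of $\phi_i^1,\dots,\phi_i^m$ for each $i$, so it vanishes. Hence $Q$ is constant. The map $\pi=\langle x_1,x_2,x_3\rangle$ into $S_Q$ has differential $\phi$, so it is a submersion. A rotation makes $x$ the pullback of a local orthonormal frame.

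**The case $\nu=2$.** Put $z=x_2+\mathrm ix_3$, $\phi_+=\phi_2+\mathrm i\phi_3$, $\gamma_+=\gamma_2+\mathrm i\gamma_3$ and $C=A+\mathrm iB$. Define $\xi\in\mathfrak a_{\mathbb C}$ by $\xi|_W=0$, $\langle x_2,\xi\rangle=1$ and $\langle x_3,\xi\rangle=\mathrm i$. Then $\langle z,\xi\rangle=0$, $\langle\bar z,\xi\rangle=2$, and
$$dz=\phi_++(\gamma_0-\mathrm i\gamma_1)z+\mathrm i\gamma_+x_1,\qquad\langle f_a,d\xi\rangle=-(C\phi_+)_a .$$
In particular, $\langle dz,\xi\rangle=\langle z,d\xi\rangle=0$. Differentiating $\langle x_1,\xi\rangle=0$ gives $\mathrm i\gamma_+=-C(x_1,\phi_+)$.

It follows that $d[\xi]$ vanishes on a vector exactly when $C\phi_+$ does. Hence $\ell=([z],[\xi])$ satisfies $\ker d\ell=\ker\phi_+$. The image of $\ell$ is therefore locally a submanifold $\Lambda$ of real dimension $2m$, tangent to the contact distribution, which has complex rank $2m$. The complex span of a tangent space of $\Lambda$ is isotropic, so it has complex dimension at most $m$. Thus $\Lambda$ is complex and Legendrian.

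Multiply $z$ by a complex function so that it is the pullback of a holomorphic lift. This is a rescaling together with a rotation about $u_1$. On $\ker\phi_+$ we now have $dz=0$, so $\gamma_0=0$, $\gamma=0$ and $dx_1=\phi_1$. Hence $\pi=(\ell,x_1)$ is a submersion to the total space of $W\to\Lambda$. The forms $\gamma_0,\gamma,\phi$ are pullbacks by uniqueness, so the image lies in $S_\Lambda$. ∎

## 4. Proof of Theorem B

For any positive function $t$ and triple of 1-forms $\alpha$, set
$$e^0=\gamma_0-dt/t,\qquad e=\alpha/t,\qquad\theta=\gamma+e.$$
Direct differentiation gives
$$d\theta+\tfrac12\theta\times\theta=e^0\wedge e+\tfrac12e\times e+t^{-1}(tR+D\alpha).\tag{8}$$

### The construction

Take $\alpha$ as in the theorem. Since $D\langle x,d\psi\rangle=\phi^a\wedge\langle f_a,d\psi\rangle$, equations (6) and (E) give
$$tR+D\alpha=\phi^a\wedge\beta_a+[U]+\sigma.\tag{9}$$

The $\phi_i^a$ and the $4r$ forms defining $\sigma$ form a coframe of $Y$. Modulo $T^*Y$, the forms $e^0,\alpha_i,\beta_a$ are a basis for the span of $dt$, $d\psi$ and, when present, $ds$. At any point, choose $f_a$ so that $U_{ab}=\delta_{ab}$. Then
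$$\phi^a\wedge\beta_a+[U]=\textstyle\sum_a\big((-\beta_a)\wedge\phi^a+\frac12\phi^a\times\phi^a\big).$$
So (8) is a quaternionic triple of full rank with metric (3), and $g$ is quaternionic Kähler.

The moment map is $\mu=x/t$. Hence
$$\Gamma(X,Y)=(tU)^{-1}(X|_W,Y|_W),\tag{10}$$
which has nullity $\nu$.

### The converse

Work near a point of $M^\circ$, with the notation of Lemma 1. Let $e^0,e^i$ be dual to $e_0,e_i$, and write $\omega=e^0\wedge e+\frac12e\times e+\omega^{\mathcal H}$. Let $W\subset\mathfrak a^*$ be the annihilator of $K$. If $\nu=2$, choose the invariant frame so that $\mu_1|_K=0$.

**Step 1: the moment frame.** Put $\gamma=\theta-e$. By Lemma 1, the first equation of (4) becomes
$$d\mu^X+\gamma\times\mu^X-e^0\mu^X=-\iota_{X'}\omega.$$
The right side vanishes for $X\in K$. It has $3m$ independent components, all of which vanish on $\mathbb He_0$ and on the orbits. So $(\mu,W)$ is a moment frame.

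By Lemma 3, after a rotation of the frame, $x=t\mu$ is pulled back by a submersion $\pi$ to $S_Q$ or $S_\Lambda$, for some function $t>0$. The rotation and $t$ are $\mathfrak a$-invariant, because they are uniquely determined by the invariant maps $\mu$ and $\pi$. The orbits and $\mathbb He_0$ are tangent to the fibres of $\pi$.

By uniqueness, $\gamma$ is the pulled-back form and $e^0=\gamma_0-dt/t$. With $\alpha=te$, equation (8) becomes
$$t\omega^{\mathcal H}=tR+D\alpha.\tag{11}$$

**Step 2: coordinates.** Put $Z_0=-e_0/t$ and, if $\nu=2$, $Z_1=e_1/t$. Then $dt(Z_0)=1$. By (11) both fields annihilate $D\alpha$, so Cartan's formula gives
$$\mathcal L_{Z_0}\alpha=0,\qquad\mathcal L_{Z_1}\alpha=Du_1.$$
Again by (11), $Z_1$ is the unique field with
$$d\pi(Z_1)=0,\qquad dt(Z_1)=0,\qquad\alpha(Z_1)=u_1,\qquad\iota_{Z_1}D\alpha=0.$$
The flow of $Z_0$ preserves these conditions, so $[Z_0,Z_1]=0$.

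Both fields commute with $\mathfrak a$. They are independent of the orbit directions, which meet $\mathbb He_0$ in $\langle e_j:j\in J\rangle$. Choose a transversal $Y\subset\{t=t_0\}$ to all these commuting fields. Their flows give coordinates $t,s,\psi$, and $\pi|_Y$ is a submersion with fibres of dimension $4r$, where $r=n-1-m$.

The triple $\eta=\alpha-\langle x,d\psi\rangle-D(su_1)$ vanishes on these fields and is invariant under them. So it is pulled back from $Y$.

**Step 3: the equation.** Split $\mathcal H=\mathbb H\mathfrak a'\oplus\mathcal R$ orthogonally, and let $\sigma$ be the $\mathcal R$-part of $t\omega$. At a given point, choose $X_a\in\mathfrak a$ with the $X'_a$ orthonormal for $tg$, and let $f_a$ be the dual basis of $W$. Then $\phi_i^a=-tg(I_iX_a',\cdot)$. With $\beta_a=tg(X_a',\cdot)$ and $U=(t\Gamma)^{-1}$, we obtain
$$t\omega^{\mathcal H}=\phi^a\wedge\beta_a+[U]+\sigma .$$
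The $4r$ forms defining $\sigma$ vanish on $\mathbb He_0$ and on the orbits. They therefore complete the $\phi^a_i$ to a coframe of $Y$.

Pull (11) back to $Y$ and use (6). The result is (E), with $V=U-t_0A$ and $\zeta_a=\beta_a-t_0(B\phi_1)_a$ restricted to $Y$. The construction applied to these data reproduces $\theta$, hence $\omega$, hence $g$. ∎

## 5. Solutions, and the end of the proof of Theorem A

### Types II and III

The following solutions are analogues of the Dirac monopoles in the Gibbons–Hawking Ansatz.

**Proposition 4.** *Let $r=0$ and $v\in\mathfrak a$. Where $\rho=|\langle x,v\rangle|>0$, equation (E) has a local solution with*
$$V^v=\rho^{-1}(v\otimes v)|_W+\rho A.$$
*Linear combinations of the $V^v$ take any prescribed value at any given point of $S$.*

*Proof.* Put $\mathbf n=\langle x,v\rangle/\rho$, $\mathbf n'=d\mathbf n+\gamma\times\mathbf n$ and $\varphi=\langle\phi,v\rangle=D(\rho\mathbf n)$. The 2-form $\mathbf n\cdot(\frac12\mathbf n'\times\mathbf n'-R)$ is, up to sign, the curvature of the plane bundle $\mathbf n^\perp$. It is therefore locally $d\kappa$. Set $\eta=\mathbf n\times\varphi-\rho\mathbf n\kappa$.

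Since $\mathbf n'\times\mathbf n'$ is parallel to $\mathbf n$,
$$D(\mathbf n\times\varphi)=\mathbf n'\times\varphi+\rho R-\rho\mathbf n(\mathbf n\cdot R),$$
$$D(\rho\mathbf n\kappa)=\varphi\wedge\kappa+\tfrac\rho2\mathbf n'\times\mathbf n'-\rho\mathbf n(\mathbf n\cdot R).$$
Also $\varphi-\rho\mathbf n'$ is parallel to $\mathbf n$, so its cross product with itself vanishes. Hence
$$D\eta=\tfrac1{2\rho}\varphi\times\varphi+\rho R-\varphi\wedge\kappa .$$
By (6), this is (E) with $V=V^v$ and $\zeta_a=\rho(B\phi_1)_a-\langle f_a,v\rangle\kappa$.

At a fixed point, adding to $v$ elements of the annihilator of $W$ varies $\rho$ without changing $v|_W$. So the span of the $V^v$ there contains every $(v\otimes v)|_W$, and hence every symmetric form. ∎

We can thus arrange $U>0$ near any point of any $S_Q$ or $S_\Lambda$. In particular, types II and III occur.

### Type IV

Let $n\ge2$ and $k=n+1$, and let $Q$ be positive semidefinite of rank 3. Then $W=\ker Q$ is constant, and we may take $x_i=x_i^0+w_i$, with $x_i^0$ fixed and $w_i\in W$. Here $\gamma=0$, $A=0$ and $\phi_i=dw_i$.

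Let $Y$ be the product of $S_Q$ with a contractible open subset of a Ricci-flat K3 surface, with Kähler forms $\sigma$. Take $V>0$ constant, $\zeta=0$, and $\eta$ a primitive of $[V]+\sigma$. This gives a metric of type IV:
$$g=t^{-2}\Big(dt^2+\sum\alpha_i^2\Big)+t^{-1}h_0.\tag{12}$$
Here $h_0$ is the product metric on $K3\times\mathbb R^{4n-8}$, and the $d\alpha_i$ are its Kähler forms. It is one of Fowdar's metrics. For flat $h_0$, formula (12) gives $\mathbb HH^n$ [F].

**Proposition 5.** *No open subset of the metric (12) over $K3\times\mathbb R^{4n-8}$ is given by the Ansatz of [I].*

*Proof.* Let $\nabla^0$ be the metric connection for which $e^0,\dots,e^3$ are parallel and which acts on $t^{-1/2}\vartheta$, for $\vartheta$ an orthonormal coframe of $h_0$, by the Levi-Civita forms of $h_0$. Its torsion has components
$$0,\qquad e^0\wedge e+\omega^{\mathcal H},\qquad\tfrac12e^0\wedge t^{-1/2}\vartheta .$$
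This tensor is $\nabla^0$-parallel, and its coefficients in adapted frames do not depend on $h_0$. The difference between the curvatures of $g$ and $\nabla^0$ is therefore the same as for flat $h_0$. That difference is the algebraic curvature tensor of $\mathbb HH^n$, which is determined by $g$ and the quaternionic structure.

So local Killing fields of $g$ preserve the curvature of $\nabla^0$, which is pulled back from K3. The kernel of a hyperkähler curvature tensor is a quaternionic subspace. On the dense set where the K3 curvature is nonzero, the kernel of its pullback is thus the tangent distribution to the fibres of the projection to K3. Every local Killing field therefore projects to a local conformal field on K3.

Such a field extends globally, because K3 is simply connected and analytic [Am]. The extension is parallel by Bochner's formula, and it vanishes because $\chi(K3)\neq0$.

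All local Killing fields are thus tangent to a quaternionic distribution of rank $4(n-1)$. By (5), every abelian algebra of them has $\operatorname{rank}\Gamma\le n$, so none is of type I. Finally, the quaternionic structure of $g$ is unique: $g$ is not locally homogeneous, so its local holonomy is $Sp(n)Sp(1)$. ∎

This completes the proof of Theorem A.

### The equation in type III

On $S_Q$, combine $\eta$ and $\zeta$ into an $\mathfrak a$-valued 1-form $\mathcal A$, with $\eta_i=\langle x_i,\mathcal A\rangle$ and $\zeta_a=\langle f_a,\mathcal A\rangle$. Then $\alpha,\beta$ are the components of the connection $d\psi+\mathcal A$. For $r=0$, equation (E) becomes
$$\langle x,d\mathcal A\rangle=[V].\tag{13}$$

Now let $k=4$. Choose $f$ spanning $W$, with $Q(f,f)=-c$ and $c\in\{1,0,-1\}$; if $c=0$, take $f$ constant. Then $df=c\sum\phi_ix_i$. The scalar forms $\phi_i$ satisfy $D\phi=0$ and $R=c*\phi$, so the metric $\sum\phi_i^2$ has constant curvature $-c$.

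Let $\mathcal F$ be an $\mathfrak a$-valued 2-form with $\langle x,\mathcal F\rangle=[V]=V*\phi$, and put $\mathcal F_0=\langle f,\mathcal F\rangle$. Then
$$\langle x_i,d\mathcal F\rangle=\phi_i\wedge(*dV-\mathcal F_0),\qquad\langle f,d\mathcal F\rangle=d\mathcal F_0-3cV\,\mathrm{vol}.$$
Hence, on a contractible set, (13) is solvable for $\mathcal A$ if and only if
$$\Delta V=3cV,\qquad\Delta=\operatorname{div}\operatorname{grad}.\tag{14}$$
The solution $\mathcal A$ is then unique up to an exact form.

## 6. Proof of Theorem C

### Part 1: sufficiency

If $Q$ has exactly three positive squares, then $A\ge0$. Fix $P_0\in S_Q$. Every positive 3-plane is a graph over $P_0$, and this identifies $S_Q$ with a convex open subset of $\operatorname{Hom}(P_0,P_0^\perp)$. So the manifolds in the statement are diffeomorphic to $\mathbb R^{4n}$.

Along a curve of finite length, $\log t$ is bounded, so $U/t$ is comparable to $V+A$. The projection of the curve therefore stays in a compact subset of $S_Q$, and then $\psi$ is bounded too. Thus $g$ is complete.

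If $Q$ is nondegenerate, $\sum_i A_{ab}\phi_i^a\phi_i^b$ is the complete symmetric metric on $S_Q$. So the last hypothesis follows from $V\geq 0$.

### Part 1: necessity

**Step 1: splitting.** By Lemma 1, $\dim K=3$ everywhere, so $M^\circ=M$. The form $e^0$ is global and closed, so $e^0=-dt/t$ for a global function $t>0$. Applied to $x=t\mu$, the proof of Lemma 3 gives a constant $Q$ and a submersion $\pi:M\to S_Q$.

The unit field $e_0$ is complete, so $M=(0,\infty)\times M_1$ with $M_1=\{t=1\}$. Along each $t$-line, $U=(t\Gamma)^{-1}=V+tA$ is positive for all $t>0$. Hence $V\ge0$ and $A\ge0$. In particular, $Q$ has exactly three positive squares.

It remains to show that $\pi:M_1\to S_Q$ is a principal $\mathfrak a$-bundle. Call a curve in $M_1$ *horizontal* if it is orthogonal to the orbits. If a section of $\pi$ is defined along a path, then the path has horizontal lifts through the orbits met by that section: correct the section by an $\mathfrak a$-valued integral.

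**Step 2: slices.** A *slice* is a nonempty set $N=\{P\in S_Q:P\subset E\}$, where $E\subset\mathfrak a^*$ has dimension 4. It is the space $S_{Q|_E}$, so it is $H^3$ (with $c=1$) or $\mathbb R^3$ (with $c=0$).

Choose $f$ spanning $W\cap E$ as in §5, and put $u=V(f,f)+c$ on $\pi^{-1}(N)\subset M_1$. Horizontal lifting multiplies speeds by $\sqrt u$. Restricting (13) to $N$ and $E$ shows that $V(f,f)$ satisfies (14). Thus, as a local function on $N$,
$$u>0,\qquad u\ge c,\qquad 0\le\Delta u\le3cu.$$

**Step 3: paths in a slice lift.** For $y\in\pi^{-1}(N)$, let $\delta(y)$ be the supremum of the numbers $L$ such that every geodesic of $N$ of length $L$ from $\pi(y)$ lifts horizontally from $y$. Put $\Phi(y)=\sqrt{u(y)}\,\delta(y)$. This function is locally bounded away from zero. We claim that $\delta\equiv\infty$.

Suppose instead that $\Phi(y_0)=\Phi_0<\infty$. Consider any $y$ with $\Phi(y)\le\Phi_0$, and write $\delta=\delta(y)$. Since $u\geq c$, we have $c\delta\le\Phi_0$. All constants below therefore depend only on $\Phi_0$.

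Radial lifting gives a section $\varsigma$ over the open ball $O$ of radius $\delta$ about $\pi(y)$. Liftability is an open condition, so the radial geodesic to some $q\in\partial O$ fails to lift. Then
$$\delta(\varsigma(o))\le\operatorname{dist}(o,q)\qquad\text{for all }o\in O.\tag{15}$$
Indeed, otherwise radial lifting from $\varsigma(o)$ would give a section over a ball $O'$ containing $q$. As $O\cap O'$ is connected, the two sections would meet the same orbits over it. The geodesic to $q$ would then lift.

Since $\Delta u\le3cu$, the mean of $u\circ\varsigma$ over any sphere in $O$ centred at $\pi(y)$ is at most $Cu(y)$, where $C=\cosh\Phi_0$. In dimension three, the mean of $\delta^2\operatorname{dist}(\cdot,q)^{-2}$ over the concentric sphere of radius $(1-\tau)\delta$ grows like $\log(1/\tau)$ as $\tau\to0$. This growth is uniform, because the balls in question are uniformly bi-Lipschitz to Euclidean balls.

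Fix $\tau$ so that the latter mean is at least $4C$. Some point $o$ of that sphere then satisfies
$$u(\varsigma(o))\le\tfrac14u(y)\,\delta^2\operatorname{dist}(o,q)^{-2}.$$
By (15), $y'=\varsigma(o)$ has $\Phi(y')\le\frac12\Phi(y)$. Harnack's inequality on the ball of radius $(1-\tau)\delta$ bounds the length of the lifted radius from $y$ to $y'$ by $C'\Phi(y)$.

Iterating from $y_0$ gives a Cauchy sequence in the closed set $\pi^{-1}(N)$ along which $\Phi\to0$. The sequence converges, which contradicts the local lower bound on $\Phi$. So $\delta\equiv\infty$. There is thus a section over $N$ through every $y$, and every smooth path in $N$ lifts.

**Step 4: conclusion.** Take a coordinate box in $S_Q\subset\operatorname{Hom}(P_0,P_0^\perp)$. Join its centre to each of its points by changing one matrix entry at a time. Each segment of such a path lies in a slice. Horizontal lifting along these paths therefore trivializes $\pi$ equivariantly over the box.

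So $M_1$ is a fibre bundle over the contractible space $S_Q$. Its fibre is connected and simply connected, and $\mathfrak a$ acts on it locally freely with open orbits. The fibre is therefore a single free orbit. Using a global section as the transversal $Y$ in §4 gives (3) globally.

Finally, $M_1$ is complete and $\pi$ is a Riemannian submersion onto $\big(S_Q,\sum_i(V+A)_{ab}\phi_i^a\phi_i^b\big)$. Hence this base is complete. ∎

### Part 2

Here $k=4$ and $c\in\{0,1\}$.

If $c=0$, then $V$ is a positive harmonic function on $\mathbb R^3$, hence constant. The metric is (12) with $h_0$ flat, which is $\mathbb HH^2$.

If $c=1$, then Part 1 and (14) show that $V$ is an arbitrary nonnegative solution of $\Delta V=3V$ on $H^3$. These solutions are exactly the integrals of the cube of the Poisson ratio $(1-|y|^2)/|y-q|^2$ against finite nonnegative measures on $S^2$, and the measure is unique [Su, §2]. ∎

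### Part 3

**Step 1: $B=0$.** On $M^\circ$ the unit field $e_1=t\,\partial_s$ is defined up to sign. Along one of its integral curves, $K$ and the form $\mu^X\cdot\mu^Y$ are constant. By (10), the positive form $\Gamma^{-1}=tU$ on $W$ is an affine function of arclength, with derivative $t^2B$.

Suppose a maximal integral curve ended in finite time. It would have a limit in $M$. Since $\Gamma^{-1}$ stays bounded, $\Gamma$ is positive definite on $\mathfrak a/K$ at the limit. Also $\mu$ is still injective on $K$ there. So the limit lies in $M^\circ$, contradicting maximality.

The curve is therefore defined on all of $\mathbb R$. An affine family of positive forms on $\mathbb R$ is constant, so $B=0$.

**Step 2: a flat extension of $\mathfrak a^*$.** Over $S$, form the bundle $\mathcal E=\langle\tilde x_1,\tilde x_2,\tilde x_3\rangle\oplus W$ of rank $k+1$, where the $\tilde x_i$ are formal basis elements. Give it the connection
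$$\nabla\tilde x=\phi-\gamma\times\tilde x+\gamma_0\tilde x,\qquad \nabla f_a=\sum_j(A\phi_j)_a\tilde x_j+\Big(df_a-\sum_j(A\phi_j)_ax_j\Big).$$
The last bracket is $W$-valued by (2), since $B=0$ and $x_1\in W$.

The surjection $\mathcal E\to\mathfrak a^*$ given by $\tilde x_i\mapsto x_i$ and $f_a\mapsto f_a$ is parallel. So the curvature $\mathcal K$ of $\nabla$ takes values in its kernel $\langle\tilde x_1-x_1\rangle$, which meets $W$ trivially.

By (6) and (7), $D^2u_j=(A\phi_j)_a\wedge\phi^a$ for all three values of $j$. Differentiating the formula for $\nabla\tilde x$ then shows that $\mathcal K\tilde x_i\equiv0$ mod $W$. Hence $\mathcal K\tilde x_i=0$.

The Bianchi identity now gives $\mathcal Kf_a\wedge\phi_i^a=0$. So each $\mathcal Kf_a$ lies in the ideal generated by $\phi^1_i,\dots,\phi_i^m$, for each of $i=1,2,3$. A 2-form in all three ideals is zero. Thus $\nabla$ is flat.

**Step 3: the extra Killing field.** Locally, $\mathcal E$ is therefore a constant vector space $\tilde{\mathfrak a}^*$, with $\mathfrak a\subset\tilde{\mathfrak a}$ of codimension one. Define $w:S\to\tilde{\mathfrak a}$ by $\langle\tilde x_i,w\rangle=\delta_{i1}$ and $w|_W=0$. Then $w\notin\mathfrak a$, so $\tilde\psi=\psi+sw$ can replace $(\psi,s)$ as a coordinate. In this coordinate,
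$$\alpha=\langle\tilde x,d\tilde\psi\rangle+\eta.$$
Hence $\theta$ and $g$ are invariant under all translations of $\tilde\psi$. Local Killing fields on a simply connected analytic manifold extend globally [N], and these extensions commute by analyticity. ∎

**Explicit complete examples in every dimension.** Let $Q$ have signature $(3,n-1)$. Take finitely many $v_b\in\mathfrak a$ with $Q^{-1}(v_b,v_b)>0$, and constants $c_b\ge0$. Then $\langle x,v_b\rangle$ never vanishes on the contractible space $S_Q$. By Proposition 4, $V=\sum_b c_bV^{v_b}$ is a global nonnegative solution. By Theorem C, (3) is a complete quaternionic Kähler metric on $\mathbb R^{4n}$ with $n+2$ commuting Killing fields. For $V=0$ it is $SO_0(4,n)/SO(4)\times SO(n)$ in horospherical coordinates; compare [AP, §2.2].
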